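\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\wind}{\operatorname{wind}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title[Lagrangians nearby the Whitney immersion]{A short proof of the classification of Lagrangians nearby the Whitney immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitroglou Rizell showed that a homologically essential Lagrangian torus, or Lagrangian sphere with one double point, in the complement of a binodal cubic in the projective plane is Hamiltonian isotopic to a fibre of a standard almost toric fibration. We give a short proof of this theorem in its full generality. It uses neither symplectic field theory nor the nearby Lagrangian conjecture for the torus. Their place is taken by a length--area estimate for closed pseudoholomorphic spheres, which applies to tori and to immersed spheres alike.
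\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\omega$ be the Fubini--Study form on $\CP^2$ for which lines have area $\pi$. Removing the line at infinity $\ell_\infty$ and the conic $C=\overline{\{z_1z_2=1\}}$ leaves the open symplectic manifold
$$V=\{(z_1,z_2)\in\C^2;\ z_1z_2\neq1\}.$$
It carries Lagrangian fibrations $\Pi_s$, $s\in(0,\pi/2)$, each having a Whitney sphere as its only singular fibre. The regular fibres are the tori of Clifford and Chekanov type \cite{Ch}. G.~Dimitroglou Rizell \cite{DR} proved that, up to Hamiltonian isotopy, these fibres account for all homologically essential Lagrangian tori and spheres with one double point in $V$. The purpose of this paper is to give a simpler proof.

The proof in \cite{DR} builds on the work of Dimitroglou Rizell, E.~Goodman and A.~Ivrii \cite{DGI}, which carries out a programme of H.~Hofer and K.~Luttinger. One stretches the neck along the unit normal bundle of a torus and analyses the limiting buildings, using the compactness, transversality and intersection theory of punctured curves. The buildings are then smoothed to a symplectic fibration compatible with the torus. In addition, \cite{DR} needs the nearby Lagrangian conjecture for $\T^2$ from \cite{DGI}, a relative refinement of it, an involution that exchanges the two types of tori, and, for spheres, a further stretching along two tori with a non-regular almost complex structure. The recent classifications of Lagrangian pinwheels \cite{ABH} and Klein bottles \cite{GWY} also rest on neck stretching limits. None of these ingredients is used below.

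\subsection{Preliminaries}\label{sec:prelim}

On $\C^2$ we use the functions
$$f=z_1z_2,\qquad w=f-1,\qquad \mu=\frac{|z_1|^2-|z_2|^2}{1+|z_1|^2+|z_2|^2}.$$
The nodal conic $f^{-1}(0)$ consists of the lines $\ell_1=\{z_2=0\}$ and $\ell_2=\{z_1=0\}$, and the closure of $\ell_j$ is tangent to $C$ at a point $q_j\in\ell_\infty$. We put $M=V\setminus(\ell_1\cup\ell_2)$. With the convention $d^c\phi=-\frac14d\phi\circ i$, the forms
$$\lambda_{a,b}=d^c\phi_{a,b},\qquad \phi_{a,b}=\log(1+|z_1|^2+|z_2|^2)-a\log|w|^2-b\log|z_1|^2,$$
are primitives of $\omega$ wherever they are defined. The coordinates $\widetilde z_j=z_j/\sqrt{1+|z_1|^2+|z_2|^2}$ identify $(\C^2,\omega)$ with the unit ball in the standard $\R^4$.

By a {\bf Lagrangian} we always mean either an embedded Lagrangian torus or a {\bf nodal sphere}, that is, an immersed Lagrangian sphere with a single transverse double point. A Lagrangian $L\subset V$ is {\bf essential} if $[L]\neq0$ in $H_2(V)$, and it {\bf links} $C$ if $H_1(L)\to H_1(V)$ is nonzero. It is {\bf exact} for a primitive $\lambda$ of the symplectic form if all periods of $\lambda$ on $L$ vanish. Here $L$ is regarded as a subset, so loops that change sheets at the double point are included.

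A smooth path of Lagrangians with constant periods is generated by a compactly supported Hamiltonian isotopy. Indeed, its velocity is the differential of a function that takes the same value at both preimages of the double point, and such a function extends to the ambient space.

An {\bf orbit} is an orbit of the circle action $(e^{i\theta}z_1,e^{-i\theta}z_2)$, which has Hamiltonian $\mu/2$. For $u\in(-1,1)$ and a smooth simple closed curve $\gamma\subset\C$ that encloses $1$, let
$$L(u,\gamma)=\{\mu=u\}\cap f^{-1}(\gamma).$$
This is a nodal sphere if $u=0$ and $0\in\gamma$, and a Lagrangian torus otherwise. The map $f$ identifies the symplectic quotient $\{\mu=u\}/S^1$ with $\C$, and we write $A_u(\gamma)$ for the reduced area enclosed by $\gamma$. The fibres of $\Pi_s$ are the Lagrangians $L(u,\gamma)$, where $\gamma$ runs through a foliation of $\C\setminus\{1\}$ by closed curves whose leaf through $0$ has $A_0=s$. Nothing else about $\Pi_s$ will matter.

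\subsection{Result}

\begin{mainthm}[{\cite[Theorem A]{DR}}]\label{thm:main}
Let $L\subset(V,\omega)$ be an embedded Lagrangian torus or a nodal sphere, and suppose that one of the following holds:
\begin{enumerate}
\item $L$ is essential;
\item \begin{enumerate}
\item $L$ is a torus, and no class in $\pi_2(V,L)$ has Maslov index two and positive area; or
\item $L$ is a nodal sphere, and the tori obtained from it by Lagrange surgery satisfy (a).
\end{enumerate}
\end{enumerate}
Then, for some $s\in(0,\pi/2)$, the Lagrangian $L$ is Hamiltonian isotopic inside $V$ to a fibre of $\Pi_s$. For every such $s$ this fibre is unique.
\end{mainthm}

The main new step is Lemma \ref{lma:key}. We identify a neighbourhood of $L$ with one of some $L(0,\gamma)$, and choose a complex structure there for which the fibres of $f$ are very long annuli. On the pseudoholomorphic spheres that we consider, the local function $\log w$ is single valued for a homological reason. The coarea formula and the open mapping theorem then force it to be almost constant. Near $L$, these spheres thus follow the fibres of the local model.

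We apply this lemma twice. In Section \ref{sec:nodal} we apply it to two lines, in order to put $L$ in standard position relative to $\ell_1\cup\ell_2$. In Section \ref{sec:fibration} we apply it to a ruling of $\CP^1\times\CP^1\supset M$, which a small perturbation then makes compatible with $L$. Moser's method produces the Hamiltonian isotopy in Section \ref{sec:final}.

Several ideas are borrowed. The plan of normalising the nodal conic and then finding a compatible fibration comes from \cite{DR}, as do the forms $\lambda_{a,b}$, the homological observation just mentioned, and the use of cut-offs near the points $q_j$. The last step is a form of Thurston's construction \cite{Th}; inflation was applied to fibred tori by K.~Cieliebak and M.~Schwingenheuer \cite{CS} and in \cite{DGI}. Further credit is given where it is due in the text.

\subsection{Results that we quote}

Apart from textbook material, such as Weinstein's neighbourhood theorem, positivity of intersection and the theorems of Montel and Picard, we use the following.

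\begin{thm}[Gromov \cite{Gr}; see also \cite{MS}]\label{thm:gromov}
Let $J$ be a compatible almost complex structure on one of the following manifolds.
\begin{enumerate}
\item In $\CP^2$, every complex tangent line is tangent to a unique $J$-holomorphic sphere of degree one, and this sphere is embedded.
\item In $\CP^1\times\CP^1$, with a K\"ahler form giving both factors the same area, the $J$-holomorphic spheres homologous to the first factor are the fibres of a smooth fibration.
\end{enumerate}
In both cases the spheres vary smoothly with $J$.
\end{thm}

\begin{thm}[Viterbo \cite{Vi}; see also Polterovich \cite{Po}]\label{thm:viterbo}
Every Lagrangian torus in $\R^4$ bounds a continuous disc of Maslov index two and positive symplectic area.
\end{thm}

\begin{thm}[Gramain \cite{Gra}]\label{thm:curves}
The space of unparametrised, noncontractible, smooth simple closed curves in a cylinder is connected and simply connected.
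\end{thm}

For the uniqueness of the fibre, and only there, we also use that the product in $\R^4$ of two circles enclosing areas $A\le A'$ has displacement energy $A$; see \cite{Ch}.

\section{Properties of the Lagrangian fibration}

The map $f\colon V\to\C\setminus\{1\}$ is a Lefschetz fibration with cylinders as fibres and one critical point. So $V$ is homotopy equivalent to a torus $L(0,\gamma)$ with a disc attached along an orbit. In particular $\pi_1(V)=H_1(V)=\Z$ is detected by the winding number of $w$, and $H_2(V)=\Z$ is detected by the closed form
\begin{equation}\label{eq:Omega}
\Omega=\frac{dz_1\wedge dz_2}{w}=d\log z_1\wedge d\log w=-d\log z_2\wedge d\log w.
\end{equation}
Note also that $(z_1,w)$ identifies $V\setminus\ell_2$ with $(\C^*)^2$.

\begin{lma}\label{lma:top}
Let $L\subset V$ be a Lagrangian torus.
\begin{enumerate}
\item If $L$ is essential, then it links $C$.
\item If $L\subset M$, then $L$ is essential if and only if $\pi_1(L)\to\pi_1(V\setminus\ell_2)$ is injective. In that case a generator $e_0$ of the kernel of $H_1(L)\to H_1(V)$ satisfies
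$$\wind(z_1,e_0)=-\wind(z_2,e_0)\neq0.$$
\end{enumerate}
\end{lma}

\begin{proof}
(1): If $L$ does not link $C$, it lifts to the universal cover $\{z_1z_2=1+e^\zeta\}$. The second homology of this cover is freely generated by an infinite chain of $(-2)$-spheres, so its intersection form is negative definite. A Lagrangian torus has self-intersection zero, and the lift is therefore null-homologous.

(2): Take a basis $e_0,e_1$ of $H_1(L)$ with $\wind(w,e_0)=0$. With the induced orientation, \eqref{eq:Omega} gives
\[(2\pi i)^{-2}\int_L\Omega=\wind(z_1,e_0)\wind(w,e_1)=-\wind(z_2,e_0)\wind(w,e_1).\qedhere\]
\end{proof}

For $u\ge0$, the slice $\{\mu=u,\ z_1\ge0\}$ meets each orbit in $\{\mu=u\}$ once. The coordinate $\widetilde z_2$ identifies it symplectically with the disc $\{2|\widetilde z_2|^2<1-u\}$, so the total reduced area is $\pi(1-u)/2$. The periods of $\lambda_{a,b}$ on $L(u,\gamma)$, along an orbit and along the lift of $\gamma$ to the slice, are
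\begin{equation}\label{eq:periods}
\pi(u-b)\qquad\text{and}\qquad A_u(\gamma)-\pi a.
\end{equation}
The case $u<0$ is obtained from the symplectomorphism $z_1\leftrightarrow z_2$ of $V$, which takes $L(u,\gamma)$ to $L(-u,\gamma)$.

\begin{prp}\label{prp:invariant}
Every $L(u,\gamma)$ is Hamiltonian isotopic inside $V$ to a fibre of some $\Pi_s$. Different fibres of the same $\Pi_s$ are not Hamiltonian isotopic inside $V$.
\end{prp}

\begin{proof}
If $u\ne0$, take any $s$. If $u=0$, take $s$ less than, equal to, or greater than $A_0(\gamma)$, according as $0$ lies inside, on, or outside $\gamma$. Let $L(u,\gamma')$ be the fibre of $\Pi_s$ with $A_u(\gamma')=A_u(\gamma)$. Then $\gamma$ is carried to $\gamma'$ by a compactly supported isotopy $\alpha_t$ of $\C\setminus\{1\}$, which fixes $0$ if $u=0$. Include $\gamma$ in an expanding family of curves $\gamma^r$ that realises all possible areas, and that keeps the same position relative to $0$ if $u=0$. There is a unique $r(t)$ with $A_u(\alpha_t(\gamma^{r(t)}))=A_u(\gamma)$. By \eqref{eq:periods}, the Lagrangians over these curves form a Hamiltonian isotopy from $L(u,\gamma)$ to $L(u,\gamma')$.

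Now suppose that two torus fibres $L(u,\gamma)$ and $L(u',\gamma')$ are Hamiltonian isotopic. Orient both by the basis consisting of an orbit and a lift of the curve. By \eqref{eq:Omega} they then represent the same nonzero class, so the isotopy preserves orientations. It also preserves the winding numbers of $w$, and hence the class of the orbit. Now \eqref{eq:periods} gives $u=u'$, and also $A_0(\gamma)=A_0(\gamma')$ if $u=0$. If $u\neq0$, moving $\gamma$ to a round circle centred at $0$ shows that $L(u,\gamma)$ is Hamiltonian isotopic in $\R^4$ to the product torus with areas $A_u(\gamma)$ and $A_u(\gamma)+\pi|u|$. So $A_u(\gamma)$ is its displacement energy. In either case the leaves $\gamma$ and $\gamma'$ enclose the same area, and thus coincide.
\end{proof}

\section{Liouville forms}

We use Moser's method in the following form; compare Eliashberg--Gromov \cite{EG}. A function is {\bf exhausting} if it is proper and bounded from below.

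\begin{lma}\label{lma:moser}
Let $\lambda_s$, $s\in[0,1]$, be a smooth family of primitives of symplectic forms on a complex manifold $W$. Suppose that, outside a compact set, $\lambda_s=d^c\phi_s$ with $\phi_s$ strictly plurisubharmonic and
$$\dot\phi_s\ge\varrho,\qquad\ddot\phi_s\le\mathrm{const}\cdot\varrho$$
for a positive exhausting function $\varrho$. Then there is a smooth family of embeddings $E_s\colon W\to W$ such that $E_1=\id$ and $E_s^*\lambda_1-\lambda_s$ is exact. It depends smoothly on additional parameters.
\end{lma}

\begin{proof}
Define $X_s$ by $\iota_{X_s}d\lambda_s=-\dot\lambda_s$. Outside the compact set we have $d\dot\phi_s(X_s)=-4\,d\lambda_s(X_s,iX_s)\le0$. Along a trajectory, the derivative of $\dot\phi_s$ is therefore at most $\ddot\phi_s\le\mathrm{const}\cdot\dot\phi_s$. So $\varrho$ stays bounded in forward time, and we can let $E_s$ be the flow of $X_s$ from time $s$ to time $1$.
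\end{proof}

In particular, if $\phi_0$ and $\phi_1$ are strictly plurisubharmonic and $\phi_1-\phi_0$ is exhausting, then linear interpolation gives an exact symplectic embedding $(W,d^c\phi_0)\to(W,d^c\phi_1)$ homotopic to the identity. We will use the targets
\begin{equation}\label{eq:flat}
\begin{aligned}
T^*\T^2&=\big(\C^*\times\C^*,\ d^c((\log|x|^2)^2+(\log|y|^2)^2)\big),\\
T^*(\R\times S^1)&=\big(\C\times\C^*,\ d^c(|x|^2+(\log|y|^2)^2)\big),
\end{aligned}
\end{equation}
whose primitives are the canonical ones up to exact forms. For the next lemma, compare \cite[Theorem 4.1.1]{ALP}.

\begin{lma}\label{lma:maslov}
Let $Q$ be $\R\times S^1$ or $\T^2$. A Lagrangian torus $L\subset T^*Q$ for which $\pi_1(L)\to\pi_1(Q)$ is not injective bounds a disc of Maslov index two and positive area.
\end{lma}

\begin{proof}
Lift $L$ to the cover determined by the image of $\pi_1(L)$. If this is $T^*\R^2$, apply Theorem \ref{thm:viterbo}. Otherwise it is
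$$\C\times T^*S^1\cong T^*(\R^2\setminus\{0\})\subset T^*\R^2,$$
and $\pi_1(L)$ has a basis $e_0,e_1$ where $e_0$ is contractible in the cover and $e_1$ winds once around $S^1$. The symplectomorphism
$$(x,\theta,p)\mapsto(e^{ik\theta}x,\theta,p-k|x|^2/2+t),\qquad k\in\Z,\ t\in\R,$$
adds $2k$ to the Maslov index of $e_1$ in $T^*\R^2$, and $2\pi t$ to its action. We can thus make both vanish. Theorem \ref{thm:viterbo} then shows that a multiple of $e_0$ has Maslov index two and positive action.
\end{proof}

\begin{prp}\label{prp:weights}
Let $L\subset M$ be a Lagrangian torus.
\begin{enumerate}
\item If $L$ satisfies Condition (2a) of Theorem \ref{thm:main}, then it is essential.
\item If $L$ is essential, then it is exact for a unique $\lambda_{a,b}$, and we have $a>0$ and $2a+b<1$. Applying $z_1\leftrightarrow z_2$ to $L$ changes the sign of $b$.
\end{enumerate}
\end{prp}

\begin{proof}
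(1): On $V\setminus\ell_2\cong(\C^*)^2$ the function $\phi_{0,0}$ has logarithmic growth. So Lemma \ref{lma:moser} and \eqref{eq:flat} give a symplectic embedding $V\setminus\ell_2\to T^*\T^2$ that is a homotopy equivalence. If $L$ were not essential, Lemmas \ref{lma:top} and \ref{lma:maslov} would produce a disc violating (2a).

(2): By Lemma \ref{lma:top}, the forms $d\arg w$ and $d\arg z_1$ give a basis of $H^1(L;\R)$, so $(a,b)$ exists and is unique. The last claim follows from the same lemma and $\int_{e_0}\lambda_{0,0}=\pi b\wind(z_1,e_0)$.

For the inequalities we embed $V\setminus\ell_2$ in $\C\times\C^*$ in two ways:
\begin{align*}
(x,y)&=(z_2,z_1), & \phi_{a,b}&=\log(1+|x|^2+|y|^2)-b\log|y|^2-a\log|xy-1|^2,\\
(x,y)&=(1/z_1,w/z_1^2), & \phi_{a,b}&=\log(1+|x|^2+|y+x^2|^2)-a\log|y|^2+(2a+b-1)\log|x|^2.
\end{align*}
If one of the inequalities fails, then the last term in the corresponding line has a nonnegative coefficient. Let $W=\C\times\C^*$ if that coefficient is zero, and $W=V\setminus\ell_2$ if it is positive. Then $|x|^2+(\log|y|^2)^2-\phi_{a,b}$ is exhausting on $W$. By Lemma \ref{lma:moser} we obtain an exact torus in $T^*(\R\times S^1)$, contrary to Lemma \ref{lma:maslov}.
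\end{proof}

\section{Pseudoholomorphic curves in a standard neighbourhood}\label{sec:model}

Let $L\subset V$ be a Lagrangian. Put $p=\log|w|$ if $L$ is a nodal sphere and $p=\log|2w|$ if it is a torus; we also regard $p$ as a function on the base of $f$. Let $\gamma_0\subset\C$ be the circle $\{p=0\}$, and set
$$L_0=L(0,\gamma_0),\qquad N=\{|\mu|,|p|<4\epsilon\},\qquad N'=\{|\mu|,|p|\le2\epsilon\}.$$
For small $\epsilon>0$, Weinstein's theorem gives a symplectic embedding $\Phi$ of a neighbourhood of the compact set $\overline N$ into $V$, with $\Phi(L_0)=L$. For a nodal sphere one starts with Darboux charts that match the sheets at the double points. The two double points have the same sign, since both spheres have self-intersection zero in $\C^2$. The identification therefore extends to the spheres, and then to their neighbourhoods.

If $L$ is a nodal sphere, then the tori $\Phi(L(0,\gamma))$, with $\gamma$ near $\gamma_0$ and $0\notin\gamma$, are homologous to $\pm L$. As $N$ retracts onto $L_0$, Lemma \ref{lma:top} shows that essential nodal spheres also link $C$.

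Assume from now on that $L$ links $C$. If $L$ is a torus, we choose $\Phi$ so that it takes the orbits to loops that are null-homologous in $V$. If $L$ is a nodal sphere, then $H_1(N)=\Z$ is detected by $w$. In both cases:
\begin{equation}\label{eq:winding}
\text{if $e\subset N$ is a loop and $\Phi(e)$ is null-homologous in $V$, then $\wind(w,e)=0$.}
\end{equation}

Fix a smooth, odd, nondecreasing function $\beta$ that vanishes on $[-\epsilon,\epsilon]$ and has $\beta'=1$ outside $(-2\epsilon,2\epsilon)$. Define
$$\Theta_n(z_1,z_2)=(e^{n\beta(\mu)}z_1,e^{-n\beta(\mu)}z_2),\qquad j_n=\Theta_n^*\,i.$$
Since $\mu$ increases along the flow $(e^tz_1,e^{-t}z_2)$, the map $\Theta_n$ is a diffeomorphism of $\C^2$. It preserves $f$ and is the identity on $\{|\mu|\le\epsilon\}$. In particular $f$ is $j_n$-holomorphic.

\begin{lma}\label{lma:jn}
The complex structure $j_n$ is compatible with $\omega$, and it agrees with $i$ on the $\omega$-orthogonal complements of the fibres of $f$. In the associated metric, $|df|$ is independent of $n$, and $|d\mu|^2\le2/n$ where $|\mu|\ge2\epsilon$.
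\end{lma}

\begin{proof}
Let $Y$ generate the above flow. Away from the origin, $Y$ and $iY$ span $\ker df$, and $iY$ generates the circle action. So the orthogonal complement of $\ker df$ lies in $\ker d\mu$, and $d\mu(Y)=2|Y|^2$, where $|Y|$ is the Fubini--Study norm. Up to a complex linear map, $d\Theta_n$ equals $\id+n\beta'(\mu)\,d\mu\otimes Y$. Hence $j_n=i$ on the complement, and $j_nY=\nu\,iY$ with $\nu=1+2n\beta'(\mu)|Y|^2$. In the new metric we get $|d\mu|^2=4|Y|^2/\nu$, and all claims follow.
\end{proof}

\begin{lma}\label{lma:key}
Fix $A>0$. Let $S\subset N$ be a properly embedded $j_n$-holomorphic curve of area at most $A$, such that $w$ has winding number zero on every loop in $S$. Then the image under $f$ of each connected component of $S\cap N'$ has diameter $O(n^{-1/2})$, uniformly in $S$.
\end{lma}

\begin{proof}
By assumption $\log w$ has a branch on $S$. After adding a constant, this is a holomorphic function $\zeta\colon S\to\C$ with real part $p$. By the coarea formula and Lemma \ref{lma:jn},
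$$\int_{2\epsilon}^{3\epsilon}\operatorname{length}(S\cap\{|\mu|=t\})\,dt\le A\sqrt{2/n}.$$
Since $|d\zeta|$ is bounded independently of $n$, there is a regular value $t\in(2\epsilon,3\epsilon)$ for which the curve $\zeta(S\cap\{|\mu|=t\})$ has length at most $\delta=O(n^{-1/2})$. Consider the compact set $S_t=S\cap\{|\mu|\le t,\ |p|\le2\epsilon\}$ and its image $K=\zeta(S_t)$ in the vertical strip $\Sigma=\{|\operatorname{Re}\zeta|\le2\epsilon\}$. Let $\Gamma$ consist of $\zeta(S_t\cap\{|\mu|=t\})$, together with the finitely many values of $\zeta$ at points of $S_t$ near which it is constant. The projections of $\Gamma$ to both coordinate axes have measure at most $\delta$.

By the open mapping theorem, $K\setminus\Gamma$ is open in $\Sigma\setminus\Gamma$, and by compactness it is closed there. A vertical line in $\Sigma$ that misses $\Gamma$ is connected and unbounded, so it misses $K$. Such a line exists once $\delta<4\epsilon$. A horizontal segment across $\Sigma$ that misses $\Gamma$ crosses this line, so it also misses $K$. The two projections of $K$ are therefore contained in those of $\Gamma$, and every connected subset of $K$ has diameter at most $2\delta$.
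\end{proof}

\section{Normalising the nodal conic}\label{sec:nodal}

\begin{prp}\label{prp:nodal}
Let $L$ be a Lagrangian torus that links $C$, or an essential nodal sphere. After a Hamiltonian isotopy of $L$ inside $V$, we can choose $\Phi$, $\epsilon$ and an open disc $U\subset\C$ centred at $0$ so that
\begin{equation}\label{eq:normal}
\Phi=\id\ \text{ on }N\cap f^{-1}(U),\qquad \Phi(N\setminus f^{-1}(U))\cap f^{-1}(U)=\emptyset.
\end{equation}
\end{prp}

For a torus it suffices to achieve $L\subset M$. For a nodal sphere it suffices to achieve $L\setminus\{0\}\subset M$ and $\Phi=\id$ near the origin. In both cases \eqref{eq:normal} follows by taking $U$ and $\epsilon$ small.

A {\bf cross} is a pair $(P_1,P_2)$ of properly embedded symplectic planes in $V$ that agrees with $(\ell_1,\ell_2)$ outside a compact set, and whose members meet in a single point, transversely and positively. The next lemma is standard; the modification at the node goes back to Gompf \cite{Go}.

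\begin{lma}\label{lma:cross}
Let $(P_1^t,P_2^t)$, $t\in[0,1]$, be a compactly supported deformation of $(\ell_1,\ell_2)$ through crosses. There is a compactly supported Hamiltonian diffeomorphism $\varphi$ of $V$ such that $\varphi(\ell_j)$ differs from $P_j^1$ by an isotopy supported arbitrarily near $P_1^1\cap P_2^1$. If $\kappa$ is a symplectic germ at the origin that takes $\ell_j$ into $P_j^1$ for $j=1,2$, then we can achieve $\varphi(\ell_j)=P_j^1$, and $\varphi=\kappa$ near the origin.
\end{lma}

\begin{proof}
Choose a path of symplectic germs $\kappa_t$ at the origin, with $\kappa_0=\id$, taking $0$ to $P_1^t\cap P_2^t$ and $\ell_1$ into $P_1^t$. The symplectic germs that preserve $(\ell_1,0)$ form a connected group, as one sees by conjugating with dilations in the coordinates $\widetilde z_j$. So in the second case we can take $\kappa_1=\kappa$.

In the chart $\kappa_t$, the plane $P_2^t$ is a graph $\widetilde z_1=g_t(\widetilde z_2)$ with $g_t(0)=0$ and $1+\det dg_t>0$. Replace $g_t$ by $\chi g_t$, where the logarithmic cut-off $\chi$ vanishes near $0$, equals $1$ outside a small disc, and makes $|\widetilde z_2||d\chi|$ small. Then $d(\chi g_t)$ is close to $\chi\,dg_t$, so the graph remains symplectic. This changes nothing at $t=0$, nor at $t=1$ in the second case.

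Now extend $\kappa_t$ to a Hamiltonian isotopy and pull the crosses back by it. We obtain a family that is stationary near the origin and near infinity. It is generated by Hamiltonians that vanish on the planes and near the origin, and whose normal derivatives are prescribed by the velocity of the planes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:nodal}]
\emph{Step I: Two lines.} Extend $\Phi_*j_n$ from $\Phi(\overline N)$ to a compatible almost complex structure on $\CP^2$ that equals $i$ near $\ell_\infty\cup C$. Join $i$ to it by a path $J_t$ of compatible structures that all equal $i$ there. Let $\ell_j^t$ be the $J_t$-holomorphic line tangent to $C$ at $q_j$. By positivity of intersection it meets $\ell_\infty\cup C$ only at $q_j$, and the two lines meet once, transversely and positively.

In the chart $(x,y)=(1/z_1,z_2/z_1)$ at $q_1$, the line $\ell_1^t$ is a graph $y=g_t(x)=O(|x|^2)$ with $g_0=0$. Let $\chi$ be a cut-off that vanishes near $0$ and equals $1$ on $[1,\infty)$, and replace the graph by
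\begin{equation}\label{eq:cutoff}
y=g_{t\chi(|x|/\delta)}(x).
\end{equation}
For $|x|\le\delta$ its slope is $O(\delta)$, so it is symplectic when $\delta$ is small. Each of its points lies on some $\ell_1^{t'}$, so it still meets $\ell_\infty\cup C$ only at $q_1$. Doing the same at $q_2$, we get a deformation as in Lemma \ref{lma:cross}. Denote its endpoint by $(P_{1,n},P_{2,n})$ and put $S_{j,n}=N\cap\Phi^{-1}(P_{j,n})$.

\emph{Step II: Avoiding the lines.} The curves $S_{j,n}$ are $j_n$-holomorphic and have area at most $\pi$. Since planes are simply connected, \eqref{eq:winding} shows that Lemma \ref{lma:key} applies to them. Let $N''=\{|\mu|,|p|\le\epsilon/2\}$. We have $j_n=i$ on a fixed neighbourhood of $N''$, so by monotonicity of area only a bounded number of components of $S_{j,n}\cap N'$ meet $N''$. After passing to a subsequence, there is hence a finite set $Z\subset\C$ such that the sets $f(S_{j,n}\cap N'')$ eventually lie in any given neighbourhood of $Z$.

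Move $\gamma_0$ to a curve $\gamma$ that misses $Z\setminus\{0\}$, by a small isotopy that preserves $A_0$ and is stationary near $0$. By \eqref{eq:periods} we have $L(0,\gamma)=\eta(L_0)$ for a Hamiltonian diffeomorphism $\eta$ compactly supported in $N\setminus\{0\}$. If $L$ is a torus, then $\Phi\eta(L_0)$ misses $P_{1,n}\cup P_{2,n}$ for large $n$. We finish by replacing $\Phi$ with $\varphi^{-1}\Phi\eta$, where $\varphi$ is given by Lemma \ref{lma:cross}.

\emph{Step III: The double point.} Let $L$ be an essential nodal sphere. Take a closed round ball $Q\subset N''$ centred at the origin, with $f(Q)\cap Z\subset\{0\}$ and with boundary transverse to all $S_{j,n}$.

Every component of $S_{j,n}\cap Q$ is a disc. Otherwise it would have a boundary circle $e$ such that $-\Phi(e)$ bounds a disc in the plane $P_{j,n}$. As $\Phi^*\lambda_{0,0}-\lambda_{0,0}$ is exact on $Q$, that disc would have area $-\int_e\lambda_{0,0}$. This is negative, because $d^c\phi_{0,0}$ is positive along the boundary of a holomorphic curve in $Q$.

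On $S_{j,n}\cap Q$ the product $z_1z_2$ tends to zero uniformly. So one of the two coordinates is small along the whole boundary of each disc, and hence on the whole disc by the maximum principle. Fix a bidisc $D\times D\Subset\operatorname{int}Q$ centred at the origin. For large $n$, the curve $S_{j,n}\cap(D\times D)$ is then a disjoint union of two parts: a branched cover of $D\times\{0\}$ of degree $d_j\ge0$, and one of $\{0\}\times D$ of degree $d_j'\ge0$, each close to its axis. These parts have intersection number $d_jd_j'$, and $P_{1,n}$ meets $P_{2,n}$ only once. Therefore
\begin{equation}\label{eq:degrees}
d_1d_1'=d_2d_2'=0,\qquad d_1d_2'+d_2d_1'\le1.
\end{equation}

Now push $\gamma$ slightly off the origin, to a curve $\gamma'$ that misses $Z$ and for which $L(0,\gamma')$ has an orbit $e_0$ inside $D\times D$. For large $n$ the essential torus $\Phi(L(0,\gamma'))$ misses the cross. Lemmas \ref{lma:cross} and \ref{lma:top}(2) show that a disc in $D\times D$ bounded by $e_0$ has opposite and nonzero intersection numbers with $S_{1,n}$ and $S_{2,n}$. That is, $d_1-d_1'=d_2'-d_2\neq0$. After possibly precomposing $\Phi$ with $z_1\leftrightarrow z_2$, we conclude from \eqref{eq:degrees} that $d_1=d_2'=1$ and $d_1'=d_2=0$.

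Thus $S_{j,n}\cap(D\times D)$ is the graph over $\ell_j$ of a holomorphic function that tends to zero. Cutting off the two functions deforms the cross, through crosses, to one that agrees with $(\Phi(\ell_1),\Phi(\ell_2))$ in $\Phi(\frac12D\times\frac12D)$. On the part of $L(0,\gamma)$ outside $\frac12D\times\frac12D$, the function $f$ stays away from $Z\cup\{0\}$. So for large $n$ the new cross meets $\Phi\eta(L_0)$ only in the double point. Apply Lemma \ref{lma:cross} with $\kappa=\Phi$, and replace $\Phi$ with $\varphi^{-1}\Phi\eta$.
\end{proof}

\section{Constructing a compatible fibration}\label{sec:fibration}

\begin{prp}\label{prp:fibration}
Let $L$ be an essential Lagrangian for which \eqref{eq:normal} holds. Let $u\in[0,1)$, with $u=0$ if $L$ is a nodal sphere, and let $0<A<\pi(1-u)/2$. There are a curve $\gamma_1$ with $A_u(\gamma_1)=A$ and a smooth isotopy $\psi_t$ of $V$, compactly supported in $M$, such that
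$$\psi_0=\id,\qquad\psi_1(L(u,\gamma_1))=L,$$
and such that every $\psi_t^*\omega$ is positive on the fibres of $f$.
\end{prp}

\subsection{Straightening a family of graphs}

Lemma \ref{lma:key} will show that certain leaves are almost constant graphs, but it does not control their derivatives in the transverse direction. The following lemma straightens them nevertheless. Its proof combines the argument for the $\lambda$-lemma of Ma\~n\'e, Sad and Sullivan \cite{MSS} with convolution of variable radius, a smoothing device from quasiconformal analysis \cite{KTW}.

\begin{lma}\label{lma:straighten}
Let $B\subset\C$ be open and let $\mathcal A_n=\{|\log|z||<R_n\}$, where $R_n\to\infty$. Let $h_n\colon\mathcal A_n\times B\to\C$ be smooth and holomorphic in the first variable. Assume that each $h_n(z,\cdot)$ is a smooth embedding, that $h_n(1,c)=c$, and that $\sup|h_n(z,c)-c|\to0$.

Fix $r_0>0$, an open set $O\Subset\C^*\times B$ and a compact set $K\subset O$. For large $n$ there is a smooth deformation $h_n^s$, $s\in[0,1]$, of $h_n^0=h_n$, compactly supported in $O$, such that:
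\begin{enumerate}
\item $h_n^s(z,\cdot)$ is an embedding with the same image as $h_n(z,\cdot)$;
\item $h_n^s(z,c)-c$ and $d_zh_n^s$ tend to zero as $n\to\infty$, uniformly on $O$ and in $s$;
\item $h_n^1(z,c)=c$ on $K$, and also wherever $h_n(z,\cdot)$ is the identity on the disc of radius $r_0$ about $c$.
\end{enumerate}
\end{lma}

\begin{proof}
We omit the index $n$. Shrink $r_0$ so that the closed $r_0$-disc about $c$ lies in $B$ for $(z,c)\in O$. For such $c$, and for $0<r\le r_0$ and $|y|\le1$, put
$$\Delta_r=h(z,c+r)-h(z,c),\qquad q=\frac{h(z,c+ry)-h(z,c)}{\Delta_r}.$$
As a function of $z\in\mathcal A_n$, the quotient $q$ is holomorphic, equals $y$ at $z=1$, and is either constant or omits $0$ and $1$. By the theorems of Montel and Hurwitz, any sequence of such functions with $n\to\infty$ subconverges to a function on $\C^*$ that is constant or omits $0$ and $1$. By Picard's theorem the limit is constant. Hence $q=y+o(1)$, uniformly in $(z,c)\in O$, $r$ and $y$. Taking $y=1/2$ gives $|\Delta_{r/2}|\le|\Delta_r|/\sqrt2$ for large $n$, and so $\Delta_r=O(\sqrt r)$.

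Let $\rho$ be a smooth radial probability density supported in the unit disc, and set
$$m(z,c,r)=\int h(z,c+ry)\rho(y)\,dy.$$
For $r>0$ the derivatives in $(c,r)$ can be moved onto the kernel. This gives $d_{(c,r)}m=r^{-1}\int h(z,c+ry)\Lambda(y)\,dy$ for a fixed covector valued function $\Lambda$. Substituting $h=1$ and $h=c$ shows that $\int\Lambda=0$ and $\int y\Lambda=dc$. Consequently
\begin{equation}\label{eq:mollify}
d_{(c,r)}m=\frac{\Delta_r}{r}\int q\,\Lambda\,dy=\frac{\Delta_r}{r}\,(dc+o(1)).
\end{equation}

Take a smooth function $\eta$, compactly supported in $O$, with $\eta>0$ on $K$ and $\eta^2<r_0$. The first half of the deformation is $k^s(z,c)=m(z,c,r)$ with $r=s\eta(z,c)^2$. Where $r=0$ we also have $dr=0$, so $dk^s=dh$. Where $r>0$, Equation \eqref{eq:mollify} shows that $d_ck^s$ has positive determinant. Moreover,
$$d_zk^s=\int d_zh(z,c+ry)\rho(y)\,dy+\partial_rm\cdot d_zr.$$
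The first term tends to zero by the Cauchy estimates. The second does too, since $\partial_rm=o(1)\Delta_r/r$, while $\Delta_r$ and $dr$ are both $O(\sqrt r)$. Clearly $k^s-c\to0$ as well.

On compact subsets of $\{\eta\neq0\}$ we have $k^1\to c$ in $C^1$. The second half of the deformation is $k^1+s\chi\cdot(c-k^1)$, where $\chi$ is a fixed cut-off supported in that set and equal to $1$ on $K$.

This gives (2) and (3). Throughout, $h^s(z,\cdot)$ is an orientation preserving local diffeomorphism that agrees with the embedding $h(z,\cdot)$ outside a compact subset of $B$. By degree theory every point has equally many preimages under the two maps, which is (1).
\end{proof}

\subsection{The proof of Proposition \ref{prp:fibration}}

We construct a path of fibrations $f_t$ with $f_0=f$. Steps III and IV prolong the path, and each time we reparametrise it by $[0,1]$.

\emph{Step I: The ruling.} Fix a smaller concentric disc $U'\Subset U$. Choose $\omega$-compatible almost complex structures $J_n$ on $M$ that
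\begin{itemize}
\item equal $i$ outside a compact set independent of $n$,
\item equal $\Phi_*j_n$ on $\Phi(N\setminus f^{-1}(U'))$, and
\item make the fibres of $f$ over $U$ holomorphic.
\end{itemize}
This is possible after shrinking $U$ and $\epsilon$ slightly. Indeed, by \eqref{eq:normal} and Lemma \ref{lma:jn}, over $U$ we only have to interpolate between two complex structures on the fibres.

The coordinates $(z_1,f)$ identify $M$ with $\C^*\times(\C\setminus\{0,1\})\subset\CP^1\times\CP^1$. The function
$$\phi_\times=\log(|z_1|+|z_1|^{-1})+\log(1+|f|^2)-\tfrac13\log|fw|^2$$
is a potential on $M$ for the product of the Fubini--Study forms, and $k\phi_\times-\phi_{0,0}$ is exhausting for large $k$. Take a regularised maximum of $\phi_{0,0}$ and $k\phi_\times-k'$, with $k'$ large. It defines a K\"ahler form on $\CP^1\times\CP^1$ that gives both factors area $k\pi$ and equals $\omega$ on the compact set above.

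Join $i$ to $J_n$ through compatible structures that equal $i$ outside this compact set, and apply Theorem \ref{thm:gromov}(2). Each leaf meets the spheres $\{z_1=0\}$ and $\{z_1=\infty\}$ once and transversely. Labelling a leaf by its intersection with the first, we obtain fibrations $f_t\colon\CP^1\times\CP^1\to\CP^1$ whose fibres are $\omega$-symplectic in $M$. They agree with $f$ over neighbourhoods of $0$, $1$ and $\infty$, and $f_1$ agrees with $f$ over $U$.

A fibre of $f_1$ over a point of $\C\setminus\{0,1\}$ meets $M$ in a cylinder $F$. Since $w$ is finite and nonzero on the whole sphere, all loops in $F$ are null-homologous in $V$. The winding number of $z_1$ along a simple closed curve in $F$ is $0$ if the curve is contractible in $F$, and $\pm1$ otherwise. On the other hand, $z_1$ has nonzero winding number along the $\Phi$-images of the orbits in $N\setminus f^{-1}(0)$. This follows from Lemma \ref{lma:top}(2) for a torus, and from \eqref{eq:normal} for a nodal sphere.

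\emph{Step II: The leaves are graphs near $L$.} Use the coordinates $(z,c)=(z_1,f)$ on the target of $\Theta_n$. Since $\beta(2\epsilon)>0$, there are $R_n\to\infty$ such that $\Theta_n(\operatorname{int}N')$ contains
$$\{|\log|z||\le R_n+1\}\times(\{|p|<2\epsilon\}\setminus U').$$
Let $B=\{|p|<\epsilon\}\subset\C$. Given $c\in B\setminus U$, let $F$ be the cylinder through $\Phi\Theta_n^{-1}(1,c)$. It is disjoint from $f^{-1}(U)$, so $N\cap\Phi^{-1}(F)$ is $j_n$-holomorphic, and by \eqref{eq:winding} Lemma \ref{lma:key} applies to it. For a generic $R\in(R_n,R_n+1)$, let $P$ be the component through $(1,c)$ of
$$\Theta_n(N'\cap\Phi^{-1}(F))\cap\{|\log|z||\le R\}.$$
On $P$ the second coordinate stays within $O(n^{-1/2})$ of $c$. For large $n$ it follows that $P$ is a compact holomorphic curve, and that $z$ makes it a branched cover of the annulus $\{|\log|z||\le R\}$, say of degree $d\ge1$.

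A boundary circle of $P$ that covers its image $l$ times is homotopic to an $l$-fold orbit. By the last paragraph of Step I, we must have $l=1$, and the corresponding circle in $F$ is noncontractible. So $P$ has $2d$ boundary circles, all noncontractible in $F$. A connected subsurface of a cylinder has at most two such boundary circles, whence $d=1$.

Thus $P$ is the graph of a holomorphic function $h_n(\cdot,c)$. For $c\in B\cap U$ we put $h_n(z,c)=c$. The graphs are disjoint pieces of leaves of a smooth foliation, so $h_n$ satisfies the assumptions of Lemma \ref{lma:straighten}.

\emph{Step III: Straightening.} Apply that lemma with $K=L_0\setminus f^{-1}(U')$, with $r_0$ less than the distance from $U'$ to $\partial U$, and with $O\Subset\{|\mu|,|p|<\epsilon,\ f\ne0\}$. In this region $\Theta_n=\id$. Deform the fibration by the isotopy
$$(z,h_n(z,c))\mapsto(z,h_n^s(z,c)),$$
transported by $\Phi$. By Part (2) of the lemma, the deformed pieces of leaves are $C^1$-close to fibres of $f$. We fix $n$ so large that they are symplectic. By Part (3), the new fibration $f_1$ satisfies
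$$f_1\circ\Phi=\sigma\circ f\quad\text{on }L_0,$$
where $\sigma(c)$ is the label of the leaf containing the graph of $h_n(\cdot,c)$. The map $\sigma\colon B\to\C\setminus\{1\}$ is a local diffeomorphism, since the graphs are transverse to $\{z=1\}$. It is the identity on $B\cap U$, and it maps $B\setminus U$ into the complement of $U$.

We claim that $\sigma$ is injective on $\gamma_0$. Otherwise the images of two different orbits in $L_0$ would be disjoint noncontractible circles in one cylinder $F$, with the same winding number of $z_1$. Their difference would then bound a symplectic annulus. But the two circles are homologous in $L$, so this annulus would have area zero.

\emph{Step IV: Normalising.} The embedded curve $\sigma(\gamma_0)$ encloses $1$, because $L$ links $C$ and $f_1$ is homotopic to $f$ as a map $V\to\C\setminus\{1\}$. Compose $f_1$ with a compactly supported isotopy of $\C\setminus\{0,1\}$ that moves $\sigma(\gamma_0)$ to a curve $\gamma_1$ with $A_u(\gamma_1)=A$.

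The maps $f_t$ differ from $f$ only over a compact subset of $\C\setminus\{0,1\}$. We cut this difference off at the two ends of the fibres, as in \eqref{eq:cutoff}. For small $x=1/z_1$ the map $f_t(x,\cdot)$ is a diffeomorphism of $\CP^1$; call its inverse $H_t(x,\cdot)$. Replace $f_t$ by $f_{t\chi(|x|/\delta)}$, which is again a submersion. In the chart $(x,y)$ at $q_1$, its fibres are the graphs
$$y=x^2H_{t\chi(|x|/\delta)}(x,c).$$
Those that have changed have slope $O(\delta)$ for $|x|\le\delta$, so they are symplectic when $\delta$ is small. Do the same at $q_2$, with $x=1/z_2$.

Now $f_t$ is a compactly supported deformation of $f|_M$ through submersions with symplectic fibres. Integrating a compactly supported vector field $\xi_t$ with $df_t(\xi_t)=-\dot f_t$ gives an isotopy $\psi_t$ with $f_t\circ\psi_t=f$. In particular, $\psi_t^*\omega$ is positive on the fibres of $f$.

Over $\gamma_1\setminus\{0\}$, the surface $\psi_1^{-1}(L)$ is a smooth family of noncontractible circles, one in each fibre of $f$. If $L$ is a nodal sphere, it agrees with $L(0,\gamma_1)$ near the origin. By Theorem \ref{thm:curves} and isotopy extension, there is a compactly supported isotopy of $M$ that preserves every fibre of $f$ and takes $L(u,\gamma_1)$ to $\psi_1^{-1}(L)$. Precomposing $\psi_t$ with it finishes the proof.\qed

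\section{The Hamiltonian isotopy to a standard Lagrangian}\label{sec:final}

We can now prove Theorem \ref{thm:main}.

\emph{Step I: Condition (2) implies Condition (1).} A torus that satisfies (2a) links $C$, since otherwise the boundary of the disc in Theorem \ref{thm:viterbo} would be contractible in $V$. It can therefore be moved into $M$ by Proposition \ref{prp:nodal}, and it is essential by Proposition \ref{prp:weights}(1). A nodal sphere is homologous, up to sign, to any torus obtained from it by surgery. So (2b) also implies (1).

\emph{Step II: The Liouville form.} We may now assume that $L$ is essential and that \eqref{eq:normal} holds. We claim that, after possibly applying $z_1\leftrightarrow z_2$, it is exact for a form $\lambda=\lambda_{a,b}$ with
$$a>0,\qquad b\ge0,\qquad 2a+b<1,$$
where $b=0$ for a nodal sphere. For tori this is Proposition \ref{prp:weights}(2). A nodal sphere that links $C$ is exact for some $\lambda_{a,0}$. On $N$, the closed form $\Phi^*\lambda_{a,0}-\lambda_{0,0}$ is cohomologous to a multiple of $d\arg w$. So by \eqref{eq:periods}, pushing $\gamma_0$ off the origin without changing $A_0$ produces an essential torus $\Phi(L(0,\gamma))\subset M$ that is exact for the same form. The inequalities follow.

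Let $W=V$ if $b=0$ and $W=V\setminus\ell_2$ if $b>0$. Writing $\nu=1+|z_1|^2+|z_2|^2$, we have
\begin{equation}\label{eq:exhaust}
\phi_{a,b}=(1-2a-b)\log\nu+a\log\frac{\nu^2}{|w|^2}+b\log\frac{\nu}{|z_1|^2}.
\end{equation}
All three logarithms are nonnegative, so $\phi=\phi_{a,b}+1$ is positive and exhausting on $W$.

\emph{Step III: The isotopy.} Apply Proposition \ref{prp:fibration} with $u=b$ and $A=\pi a$, and put $L_1=L(b,\gamma_1)$. This Lagrangian is exact for $\lambda$ by \eqref{eq:periods}, and it is exact for $\psi_1^*\lambda$ because $\psi_1(L_1)=L$.

Let $\pi\alpha\in(0,\pi)$ be the Fubini--Study area enclosed by $\gamma_1\subset\CP^1$, and set
$$v=\log(1+|f|^2)-\alpha\log|w|^2+\mathrm{const}.$$
Then $dd^cv$ is the pull-back by $f$ of a positive area form, and the periods of $d^cv$ on $L_1$ vanish. By \eqref{eq:exhaust}, we can choose the constant so that $0\le v\le\mathrm{const}\cdot\phi$.

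Take a smooth function $\tau\colon[0,1]\to[0,1]$ that equals $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$. Take also a smooth function $\kappa\ge0$ with $\kappa(0)=\kappa(1)=0$ that is a large constant on $[\frac13,\frac23]$. On $W$ consider the forms
$$\lambda^{s,t}=(1-\tau(s))\lambda+\tau(s)\psi_t^*\lambda+\kappa(s)\,d^cv,\qquad s,t\in[0,1].$$
With $\omega'=(1-\tau)\omega+\tau\psi_t^*\omega$ we have
$$(d\lambda^{s,t})^2=(\omega')^2+2\kappa\,\omega'\wedge dd^cv.$$
Since $\omega'$ is positive on the fibres of $f$, the form $\omega'\wedge dd^cv$ is nonnegative, and it is positive on $M$. The term $(\omega')^2$ is positive, except possibly for $s\in[\frac13,\frac23]$ and on a compact subset of $M$. So all $d\lambda^{s,t}$ are symplectic once the constant value of $\kappa$ is large enough.

Outside a compact set, $e^{ks}\lambda^{s,t}=d^c\phi_s$ with $\phi_s=e^{ks}(\phi+\kappa(s)v)$. For large $k$ we have $\dot\phi_s\ge\phi$ and $\ddot\phi_s\le\mathrm{const}\cdot\phi$. Lemma \ref{lma:moser} thus gives embeddings $E_{s,t}\colon W\to W$ such that $E_{1,t}=\id$ and
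$$(\psi_t\circ E_{s,t})^*\lambda-e^{k(s-1)}\lambda^{s,t}\quad\text{is exact.}$$
Hence $L^{s,t}=\psi_t(E_{s,t}(L_1))$ is a $\lambda$-exact Lagrangian whenever $L_1$ is exact for $\lambda^{s,t}$. This is the case on the three sides $\{t=0\}$, $\{s=0\}$ and $\{t=1\}$ of the square. Following these sides gives a path of exact Lagrangians from $L^{1,0}=L_1$ to $L^{1,1}=L$, and thereby a Hamiltonian isotopy with compact support in $W\subset V$.

Proposition \ref{prp:invariant} now moves $L_1$ to a fibre of some $\Pi_s$, and shows that this fibre is unique.\qed

\begin{thebibliography}{99}

\bibitem{ABH} N.~Adaloglou, G.~Bargall\'o i G\'omez, J.~Hauber, \emph{The nearby Lagrangian conjecture for pinwheels}, arXiv:2605.22473.

\bibitem{ALP} M.~Audin, F.~Lalonde, L.~Polterovich, \emph{Symplectic rigidity: Lagrangian submanifolds}, in: Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser (1994) 271--321.

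\bibitem{Ch} Y.~Chekanov, \emph{Lagrangian tori in a symplectic vector space and global symplectomorphisms}, Math. Z. 223 (1996) 547--559.

\bibitem{CS} K.~Cieliebak, M.~Schwingenheuer, \emph{Hamiltonian unknottedness of certain monotone Lagrangian tori in $S^2\times S^2$}, Pacific J. Math. 299 (2019) 427--468.

\bibitem{DR} G.~Dimitroglou Rizell, \emph{The classification of Lagrangians nearby the Whitney immersion}, Geom. Topol. 23 (2019) 3367--3458; arXiv:1712.01182.

\bibitem{DGI} G.~Dimitroglou Rizell, E.~Goodman, A.~Ivrii, \emph{Lagrangian isotopy of tori in $S^2\times S^2$ and $\CP^2$}, Geom. Funct. Anal. 26 (2016) 1297--1358.

\bibitem{EG} Y.~Eliashberg, M.~Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc. (1991) 135--162.

\bibitem{GWY} Y.~Gao, W.~Wu, T.~Yuan, \emph{Nearby Lagrangians in the cotangent bundle of the Klein bottle}, arXiv:2611.01506.

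\bibitem{Go} R.~Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995) 527--595.

\bibitem{Gra} A.~Gramain, \emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973) 53--66.

\bibitem{Gr} M.~Gromov, \emph{Pseudoholomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985) 307--347.

\bibitem{KTW} R.~Kaufman, J.~Tyson, J.-M.~Wu, \emph{Smooth quasiregular maps with branching in $\R^n$}, Publ. Math. Inst. Hautes \'Etudes Sci. 101 (2005) 209--241.

\bibitem{MSS} R.~Ma\~n\'e, P.~Sad, D.~Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983) 193--217.

\bibitem{MS} D.~McDuff, D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc. Colloq. Publ. 52 (2012).

\bibitem{Po} L.~Polterovich, \emph{The Maslov class of the Lagrange surfaces and Gromov's pseudo-holomorphic curves}, Trans. Amer. Math. Soc. 325 (1991) 241--248.

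\bibitem{Th} W.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976) 467--468.

\bibitem{Vi} C.~Viterbo, \emph{A new obstruction to embedding Lagrangian tori}, Invent. Math. 100 (1990) 301--320.

\end{thebibliography}

\end{document}
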